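\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\del{\partial}
\newcommand\Met{\mathcal{R}}
\newcommand\Hess{\mathrm{Hess}\,}
\newcommand{\an}[1]{\langle{#1}\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Positive intermediate Ricci curvature on\\ highly connected $(4j{+}1)$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for $j\ge 2$, every closed $(2j{-}1)$-connected $2j$-parallelisable manifold of dimension $4j{+}1$ carries, up to connected sum with a homotopy sphere, a metric of positive $(2j{+}3)^{rd}$-intermediate Ricci curvature. This condition lies roughly halfway between positive Ricci and positive sectional curvature. No homotopy sphere is needed if a natural bordism class vanishes, as it does for the link of an isolated hypersurface singularity. For these manifolds Crowley and Wraith obtained 2-positive Ricci curvature, and left the existence of positive Ricci curvature open. Our method replaces surgery on links by a Heegaard splitting, and rests on finding many diffeomorphisms of $\sharp^g\, S^{2j}\times S^{2j}$ which preserve the isotopy class of a Sha--Yang metric.
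\end{abstract}

\section{Introduction}\label{sec:intro}

A closed manifold of dimension $2s$ or $2s{+}1$ is called highly connected if it is $(s{-}1)$-connected, and a manifold is called $l$-parallelisable if its tangent bundle is trivial over an $l$-skeleton. Our manifolds are smooth, compact and oriented. Crowley and Wraith conjectured in \cite{CW1} that a highly connected manifold with positive scalar curvature and vanishing Witten genus admits positive Ricci curvature, at least after adding a homotopy sphere. In odd dimensions they proved the following.

\begin{theorem}[\cite{CW1}, \cite{CW2}]\label{thm:CW}
Let $j\ge 2$.
\begin{enumerate}
\item[(a)] If $M^{4j-1}$ is closed, $(2j{-}2)$-connected and $(2j{-}1)$-parallelisable, then $M\sharp\Sigma$ admits positive Ricci curvature for some homotopy sphere $\Sigma$.
\item[(b)] If $M^{4j+1}$ is closed, $(2j{-}1)$-connected and $2j$-parallelisable, then $M\sharp\Sigma$ admits 2-positive Ricci curvature for some homotopy sphere $\Sigma$. If the homology of $M$ is torsion-free, the same holds with positive Ricci curvature.
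\end{enumerate}
\end{theorem}

Here 2-positive means that any two eigenvalues of the Ricci tensor have positive sum. The conclusion in (b) is weaker for a topological reason. Simply-connected plumbings of $D^{2j+1}$-bundles over $S^{2j+1}$ never produce torsion in the homology of the boundary. Torsion arises instead from surgery on spheres with linking number at least two, and such surgeries lie outside the scope of the Ricci positive surgery theorems of \cite{SY}, \cite{Wr} and \cite{Re1}. Whether positive Ricci curvature can be achieved in (b) is the problem left open in \cite{CW2}. Reiser and Tripaldi \cite[Theorem 6.1]{RT} later obtained a different weakening of it, namely positive Bakry--\'Emery Ricci curvature.

We solve this problem, and do so for a considerably stronger curvature condition.

\begin{definition}
A Riemannian manifold has positive $k^{th}$-intermediate Ricci curvature, written $Ric_k>0$, if $\sum_{i=1}^kK(u,v_i)>0$ for all orthonormal tangent vectors $u,v_1,\dots,v_k$, where $K$ is the sectional curvature. The space of such metrics on $N$ is denoted $\Met_k(N)$. Metrics in the same path-component of this space are called isotopic.
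\end{definition}

In dimension $n$ these conditions weaken as $k$ grows, from positive sectional curvature at $k=1$ to positive Ricci curvature at $k=n-1$. (Our notation is that of \cite{RW1}. In \cite{CW2} this condition is called $k$-positive curvature, and the symbol $Ric_k$ has another meaning.) Reiser and Wraith \cite{RW1}, \cite{RW2} carried the plumbing construction over to $Ric_k>0$ with $k$ roughly half the dimension. For instance, they showed that connected sums of copies of $S^{2j}\times S^{2j+1}$ admit $Ric_{2j+2}>0$. Our main result allows arbitrary torsion, at the cost of raising $k$ by one.

\begin{theorem}\label{thm:main}
Let $M^{4j+1}$ be a closed $(2j{-}1)$-connected $2j$-parallelisable manifold, $j\ge2$. Then for some homotopy sphere $\Sigma^{4j+1}$ the manifold $M\sharp\Sigma$ admits a metric with $Ric_{2j+3}>0$, and in particular with positive Ricci curvature.
\end{theorem}

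The parallelisability hypothesis is automatic if $j\equiv 3$ mod $4$, or if $j$ is even and $M$ is a rational homology sphere. We can also say which homotopy spheres to use. A manifold $M$ as above defines a class $[M]$ in the bordism group $\Omega_{4j+1}^{O\an{2j}}$ associated to the $2j$-connected cover of $BO$. Any $\Sigma$ with $[\Sigma]=-[M]$ will do:

\begin{theorem}\label{thm:exact}
Let $M$ be as in Theorem \ref{thm:main}. If $[M]=0\in\Omega_{4j+1}^{O\an{2j}}$, then $M$ itself admits a metric with $Ric_{2j+3}>0$.
\end{theorem}

The link of an isolated singularity of a hypersurface in $\mathbb{C}^{2j+2}$ is $(2j{-}1)$-connected and bounds a parallelisable manifold \cite{Mi2}. Also, every group $G\oplus G$ with $G$ finite abelian is the cokernel of a skew-symmetric matrix, and so is the middle homology of the boundary of a handlebody (see \S\ref{sec:top}). We deduce

\begin{corollary}
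Let $j\ge2$. The link of every isolated hypersurface singularity in $\mathbb{C}^{2j+2}$ admits $Ric_{2j+3}>0$. For every finite abelian group $G$ there is a $(2j{-}1)$-connected rational homology sphere $M^{4j+1}$ with $H_{2j}(M)\cong G\oplus G$ which admits $Ric_{2j+3}>0$.
\end{corollary}

We never perform metric surgery on a link. Instead we write $M$ as a union of two copies of $\natural^g\,S^{2j}\times D^{2j+1}$, so that the linking numbers are recorded by the gluing map. Each copy is given a metric with totally geodesic boundary, and the gluing can be carried out metrically provided the gluing map preserves the isotopy class of the boundary metric. The following result supplies the maps we need.

\begin{theorem}\label{thm:mcg}
Let $j\ge2$, $g\ge3$ and $N=\sharp^g\,S^{2j}\times S^{2j}$. There is a metric in $\Met_{2j+2}(N)$ and a splitting $H_{2j}(N)=\mathcal A\oplus\mathcal B$ into Lagrangians with the following property. Every element of $SL(\mathcal A)\cong SL_g(\Z)$, acting dually on $\mathcal B$, is induced by a diffeomorphism which preserves the isotopy class of this metric.
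\end{theorem}

The closest precedent we know is due to Bru\`e, Naber and Semola \cite[Lemma 9.1]{BNS}, who showed that the mapping class group of $S^3\times S^3$ preserves the Ricci positive isotopy class of the product metric. For even-dimensional spheres the automorphism group of the intersection form of a single product is finite, so we have to mix the summands. We do this by cutting $N$ along a totally geodesic hypersurface and applying an isometry to one side only.

Our results have the following limits. They do not cover dimension five, and they say nothing about homotopy spheres which are non-zero in $\Omega_{4j+1}^{O\an{2j}}$. (Some of these do not even admit positive scalar curvature \cite{Hi}.) Nor do we settle the question raised in \cite{CW2} of whether positive scalar curvature and 2-positive Ricci curvature occur on the same simply-connected manifolds. Finally, we do not know if our value of $k$ is the best possible.

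\begin{question}
Does Theorem \ref{thm:main} hold with $Ric_{2j+2}>0$?
\end{question}

The paper is organised as follows. In \S\ref{sec:top} we describe our manifolds by Heegaard splittings. In \S\ref{sec:hyp} we prove some general results on totally geodesic hypersurfaces in the presence of $Ric_k>0$. In \S\ref{sec:metrics} we construct the metric on $N$ and prove Theorem \ref{thm:mcg}. The handlebodies are glued in \S\ref{sec:gluing}, which completes the proofs of Theorems \ref{thm:main} and \ref{thm:exact}. Two curvature estimates are deferred to an Appendix. From now on we write
$$s=2j\ge4 .$$

\section{$(2j{-}1)$-connected $(4j{+}1)$-manifolds}\label{sec:top}

By a {\it handlebody} we mean a manifold $W$ obtained by attaching $(s{+}1)$-handles to $D^{2s+2}$ along a framed link of $s$-spheres in $S^{2s+1}$. An $(s{-}1)$-connected $s$-parallelisable manifold has a unique lift of its stable normal bundle to the $s$-connected cover of $BO$ compatible with its orientation, and this defines the bordism class used in the Introduction.

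\begin{theorem}[{\cite[Theorem 7.1]{CW1}; see also \cite[\S2.1]{CW2}}]\label{thm:bounds}
Let $M^{2s+1}$ be closed, $(s{-}1)$-connected and $s$-parallelisable. There is a homotopy sphere $\Sigma$ with $[M\sharp\Sigma]=0$. If $[M]=0$, then $M$ is the boundary of a handlebody.
\end{theorem}

By Wall \cite{Wa}, a handlebody $W$ is determined up to diffeomorphism by its skew-symmetric intersection form $\lambda$ on $H_{s+1}(W)$, together with the function $\mu\colon H_{s+1}(W)\to\pi_s(SO(s{+}1))$ which records the normal bundles of embedded spheres. Given $\lambda$, the function $\mu$ is determined by its values on a basis. In the basis given by the handles, $\lambda$ is the linking matrix of the attaching link up to an overall sign, and changing the framing of one component by $\theta\in\pi_s(SO(s{+}1))$ changes the corresponding value of $\mu$ by $\pm\theta$. The boundary $\del W$ is $(s{-}1)$-connected with $H_s(\del W)\cong\mathrm{coker}\,\lambda$. In a suitable basis we have
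\begin{equation}\label{eq:normal}
\lambda=\bigoplus_{i=1}^{d}\begin{pmatrix}0&m_i\\-m_i&0\end{pmatrix}\oplus(0)^{\oplus l},
\end{equation}
and in particular $\lambda\cong-\lambda$.

A {\it Heegaard body} of genus $g$ is a manifold $V$ diffeomorphic to $\natural^g\,S^s\times D^{s+1}$. Put $N=\del V$. A basis $e_1,\dots,e_g,f_1,\dots,f_g$ of $H_s(N)$ is {\it standard} if $e_i\cdot e_k=f_i\cdot f_k=0$, $e_i\cdot f_k=\delta_{ik}$, and the $f_i$ span the kernel of $H_s(N)\to H_s(V)$. For a diffeomorphism $\psi$ of $N$ we write $M_\psi=V\cup_\psi V$, where the second copy of $V$ is attached to the first by $\psi$.

A {\it tube} is an embedding $S^s\times D^s\subset N$. A {\it twist} along a tube is a diffeomorphism which is the identity outside the tube, and on the tube has the form
$$(x,y)\mapsto(\theta(y)x,y),$$
where $\theta\colon D^s\to SO(s{+}1)$ equals $I$ near $\del D^s$. An isotopy of the tube changes its twists only by isotopy.

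\begin{proposition}\label{prop:heegaard}
Let $W$ be a handlebody with $g\times g$ intersection matrix $(\lambda_{ik})$, and let $V$ be a Heegaard body of genus $g$ with a standard basis. Suppose we are given tubes representing $e_1,\dots,e_g$, and a diffeomorphism $\psi_0$ of $N$ with
$$\psi_{0*}f_i=f_i+\sum_k\lambda_{ik}e_k .$$
Then there are twists $T_i$ along the given tubes and a homotopy sphere $\Sigma$ such that, for $\psi=T_1\cdots T_g\psi_0$, we have $M_\psi\cong\del W\sharp\Sigma$.
\end{proposition}

\begin{proof}
After handle slides, we may assume that the belt spheres of the handles of $V$ form a framed link $\Lambda=\Lambda_1\sqcup\dots\sqcup\Lambda_g\subset N$ with $[\Lambda_i]=f_i$. For any $\psi$, the manifold $M_\psi$ is the union of a disc and the manifold $M_\psi^\circ$ obtained by attaching $(s{+}1)$-handles to $V$ along $\psi(\Lambda)$.

By the Whitney trick we can isotope the tubes so that they are disjoint. Since $\psi_{0*}f_i\cdot e_k=\delta_{ik}$, we can then isotope $\psi_0$ so that $\psi_0(\Lambda_i)$ meets the $i^{th}$ tube in $\{x_0\}\times D^s$ and misses the other tubes. Let $T_i$ be the twist along the $i^{th}$ tube defined by a map $\theta_i$ with values in the stabiliser $SO(s)$ of $x_0$. It fixes $\psi_0(\Lambda)$ pointwise, and changes the framing of the $i^{th}$ component by $[\theta_i]\in\pi_s(SO(s))$.

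Attaching handles to $V$ along the tubes gives a contractible manifold with simply-connected boundary, hence a disc. We thus obtain a splitting $S^{2s+1}=V\cup V^*$ in which the $e_i$ vanish in $H_s(V^*)$. The $f_i$ form a basis of $H_s(V^*)$ which, up to an overall sign, is dual under the linking pairing to the basis $e_i$ of $H_s(V)$. Push $\psi(\Lambda)$ into $V^*$ to obtain a link $J\subset S^{2s+1}$, framed by the framing of $\psi(\Lambda)$ and the collar direction. The components of $\psi(\Lambda)$ are disjoint, so when computing $Lk(J_i,J_k)$ for $i\ne k$ we may push $J_k$ back into $V$. This gives $Lk(J_i,J_k)=\pm\lambda_{ki}$, with a sign independent of $i$ and $k$. The handlebody $W_J$ defined by $J$ therefore has intersection form isomorphic to $\lambda$.

As $s$ is even, the boundary map $\pi_s(S^s)\to\pi_{s-1}(SO(s))$ is injective, so $\pi_s(SO(s))\to\pi_s(SO(s{+}1))$ is onto. By choosing the $\theta_i$ we can thus prescribe the values of $\mu$ on the handles of $W_J$ arbitrarily. By Wall's theorem there is a choice for which $W_J\cong W$.

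In $\del W_J$ the framed link $\psi(\Lambda)$ bounds disjoint framed discs outside $V$, formed from collars and the discs created by the surgery. Hence $M_\psi^\circ$ embeds in $\del W_J$, and $\del W\cong M_\psi\sharp\Delta$ for some closed manifold $\Delta$, which must be $(s{-}1)$-connected. Both $H_s(\del W)$ and $H_s(M_\psi)$ are isomorphic to the finitely generated group $\mathrm{coker}\,\lambda$, so $H_s(\Delta)=0$. By Poincar\'e duality $\Delta$ is a homotopy sphere, and we take $\Sigma=-\Delta$.
\end{proof}

\section{Totally geodesic hypersurfaces}\label{sec:hyp}

For an algebraic curvature tensor $R$ and a unit vector $u$, let $\sigma_k(R,u)$ be the sum of the $k$ smallest eigenvalues of the Jacobi operator $R(\cdot,u)u$ on $u^\perp$. Then $Ric_k>0$ means that $\sigma_k(R,u)>0$ for all $u$. Since $\sigma_k$ is superadditive in $R$, this condition defines an open convex cone.

Suppose $R$ is defined on a space $U$ and $\sigma_k(R,\cdot)\ge c>0$. Let $R\oplus0$ be its trivial extension to $U\oplus\R$, and let $u=(u_0,u_1)$ be a unit vector with $u_0\ne0$. The Jacobi eigenvalues of $R\oplus0$ at $u$ are $|u_0|^2$ times those of $R$ at $u_0/|u_0|$, together with one zero. So for every unit vector $u$ we have
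\begin{equation}\label{eq:product}
\sigma_{k+1}(R\oplus0,u)\ge c\,|u_0|^2 .
\end{equation}
In particular, $(R\oplus0)+R'$ has $Ric_{k+1}>0$ whenever $R'$ has non-negative sectional curvature and $\sigma_{k+1}(R',(0,1))>0$.

The first lemma is an instance of the local flexibility of open curvature conditions (compare \cite{BH}). We include the proof because we need its equivariance.

\begin{lemma}\label{lem:collar}
Let $(X,\omega)$ have $Ric_{k+1}>0$, and let $E$ be a closed totally geodesic hypersurface which either separates $X$ or equals $\del X$. Suppose the induced metric $\gamma$ lies in $\Met_k(E)$. Then $\omega$ can be deformed through $Ric_{k+1}>0$ metrics to a metric which near $E$ takes the form $dt^2+\cos^2(t)\gamma$, where $t$ is the signed distance from $E$. Every isometry of $X$, or of one side of $E$, which preserves $E$ remains an isometry.
\end{lemma}

\begin{proof}
Put $\tilde\omega=dt^2+\cos^2(t)\gamma$ in normal coordinates. By \eqref{eq:product} this has $Ric_{k+1}>0$ along $E$. The metrics $\omega$ and $\tilde\omega$ have the same 1-jet along $E$, so the curvature there of a convex combination is the corresponding combination of curvatures. Hence all such combinations have $Ric_{k+1}>0$, uniformly on some neighbourhood of $E$. Given $\delta>0$, choose an even function $\chi$ with values in $[0,1]$, supported in $(-\delta,\delta)$ and equal to $1$ near $0$, such that $|t\chi'|+|t^2\chi''|<\delta$. (Take a slowly varying function of $\log|t|$.) As $\tilde\omega-\omega=O(t^2)$, the derivatives of $\chi$ contribute only $O(\delta)$ to the 2-jet of $\omega+\nu\chi(t)(\tilde\omega-\omega)$, $\nu\in[0,1]$. For small $\delta$ this is the required path.
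\end{proof}

We next lengthen such a collar into a neck along which the cross-section may vary. Necks of this kind go back to Perelman \cite{Pe}; see also \cite{Bu}. Given a small $\eta>0$, a {\it profile} is a smooth even function $h$ on some interval $[-L,L]$ with $h''<0$, such that $h(t)=\cos(|t|-L+\eta)$ near $t=\pm L$. Note that $|h'|\le\sin\eta$. A profile is determined by the positive even function $-h''$, which is constrained only by its germs at the ends and by its integral. It follows that every profile can be joined through profiles to the function $\cos t$ on $[-\eta,\eta]$.

\begin{lemma}\label{lem:neck}
Let $E$ be closed and let $\gamma_\tau$, $\tau\in[0,1]$, be a smooth path in $\Met_k(E)$. The following hold for all sufficiently small $\eta$.
\begin{enumerate}
\item[(a)] For every profile $h$ and every constant $\tau$, the metric $dt^2+h^2\gamma_\tau$ has $Ric_{k+1}>0$.
\item[(b)] There is a profile $h$ and a smooth function $\tau\colon[-L,L]\to[0,1]$, equal to $0$ near $-L$ and to $1$ near $L$, such that $dt^2+h^2\gamma_{\tau(t)}$ has $Ric_{k+1}>0$.
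\end{enumerate}
For a compact smooth family of paths, the same $\eta$, $h$ and $\tau$ can be used for all of them.
\end{lemma}

\begin{proof}
In (a) the curvature operator is $h^{-2}(R_{\gamma_\tau}-h'^2I)$ on $\Lambda^2TE$ and $-h''/h>0$ on $\del_t\wedge TE$. For small $\eta$ the first summand has $Ric_k>0$, and \eqref{eq:product} applies.

For (b), let $\delta$ be small and $x_0$ large. Choose a profile which on some subinterval is given by $h=\sqrt x$, where $x=t-t_0$ runs over $[x_0,x_0e^{1/\delta}]$. This is possible, for large enough $L$, as soon as $x_0>1$ and $1/(2\sqrt{x_0})<\sin\eta$. Fix a smooth function $\beta\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Put $\tau=\beta(\delta\log(x/x_0))$ on this subinterval, and extend by constants. Outside the subinterval we appeal to (a). Inside it, we show in the Appendix that a unit vector $u=(u_0,u_1)\in TE\oplus\R\del_t$ satisfies
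\begin{equation}\label{eq:neck}
\sigma_{k+1}(R,u)\ \ge\ \frac{c\,|u_0|^2}{x}-\frac{C\delta\,|u_0|}{x^{3/2}}+\frac1{8x^2},
\end{equation}
where $c,C>0$ depend only on $\beta$ and the family of paths. This is positive when $C^2\delta^2<c/2$.
\end{proof}

\begin{corollary}\label{cor:glue}
Let $V_0$ and $V_1$ have $Ric_{k+1}>0$ and totally geodesic boundaries, with boundary metrics $\gamma_0$ and $\gamma_1$. Let $\psi\colon\del V_1\to\del V_0$ be a diffeomorphism such that $\psi^*\gamma_0$ and $\gamma_1$ are isotopic in $\Met_k(\del V_1)$. Then $V_0\cup_\psi V_1$ admits $Ric_{k+1}>0$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:collar} to both manifolds, remove collars of width $\eta$, and insert the neck from Lemma \ref{lem:neck}(b).
\end{proof}

The next result is our source of diffeomorphisms preserving an isotopy class. Let a closed manifold $N$ be divided by a hypersurface $E$ into pieces $N_-$ and $N_+$. Let $F$ be a diffeomorphism of $N_+$ which is a product near $E$, and let $\phi_\tau$, $\tau\in[0,1]$, be a smooth path of diffeomorphisms of $E$ from the identity to $F|_E$. Define $\Psi(F,\phi)$ to be $(t,z)\mapsto(t,\phi_{\tau(t)}(z))$ on a collar of $E$ across which $\tau(t)$ runs from $0$ to $1$, the identity on the rest of $N_-$, and $F$ on the rest of $N_+$. Up to isotopy this diffeomorphism does not depend on the function $\tau(t)$.

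\begin{proposition}\label{prop:twist}
Let $\omega\in\Met_{k+1}(N)$. Suppose that $E$ is totally geodesic with induced metric $\gamma\in\Met_k(E)$, that $F$ is an isometry of $N_+$, and that the loop $\phi_\tau^*\gamma$ is null-homotopic in $\Met_k(E)$. Then $\Psi(F,\phi)^*\omega$ is isotopic to $\omega$ in $\Met_{k+1}(N)$.
\end{proposition}

\begin{proof}
Put $\gamma_\tau=\phi_\tau^*\gamma$, and define vector fields $Z_\tau$ on $E$ by $\del_\tau\phi_\tau=d\phi_\tau(Z_\tau)$. For $\nu\in[0,1]$ let $\chi^\nu_\tau$ be the path of diffeomorphisms with $\chi^\nu_0=\mathrm{id}$ and $\del_\tau\chi^\nu_\tau=\nu\,d\chi^\nu_\tau(Z_\tau)$; this is the inverse of the flow of $-\nu Z_\tau$. Consider the compact family of paths in $\Met_k(E)$ consisting of the paths $\tau\mapsto(\chi^\nu_\tau)_*\gamma_\tau$, together with the loops of a smooth based null-homotopy of $\gamma_\tau$. Apply Lemma \ref{lem:collar} to $\omega$, and then choose $\eta$, $h$ and $\tau(t)$ for this family by Lemma \ref{lem:neck}.

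By Lemma \ref{lem:neck}(a) and the connectedness of the set of profiles, $\omega$ is isotopic to a metric $\omega_h$ in which the collar $|t|\le\eta$ has been replaced by the neck $dt^2+h^2\gamma$. Form $\Psi=\Psi(F,\phi)$ using this neck and the function $\tau(t)$. Since $F$ is still an isometry, $\Psi^*\omega_h=\omega_h$ outside the neck. On the neck, consider the metrics
$$G_\nu=dt^2+h^2\,\gamma_{\tau(t)}\bigl(dz+\nu\tau'Z_\tau\,dt,\ dz+\nu\tau'Z_\tau\,dt\bigr),\qquad\nu\in[0,1],$$
where $dz$ denotes projection to $TE$. They all agree with $\omega_h$ near the ends, and $G_1=\Psi^*\omega_h$. Moreover $G_\nu$ is the pull-back of $dt^2+h^2(\chi^\nu_{\tau(t)})_*\gamma_{\tau(t)}$ under $(t,z)\mapsto(t,\chi^\nu_{\tau(t)}(z))$, and so has $Ric_{k+1}>0$. Finally, the null-homotopy joins $G_0=dt^2+h^2\gamma_{\tau(t)}$ to $dt^2+h^2\gamma$ through $Ric_{k+1}>0$ metrics which are fixed near the ends.
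\end{proof}

We close this section by showing that a double bounds in the metric sense. The construction is related to Reiser's twisted suspensions \cite{Re2}, and uses the partial concavity of distance functions observed by Wu \cite{Wu}. Call a smooth function {\it $m$-concave} if the trace of its Hessian over every $m$-plane is negative.

\begin{lemma}\label{lem:concave}
Let $X$ be connected with $Ric_k>0$ and non-empty boundary $E$, near which the metric is $dt^2+\cos^2(t)\gamma$. There is a smooth function $w$ on $X$ which equals $t$ near $E$ and is $(k{+}1)$-concave on the interior.
\end{lemma}

\begin{proof}
Let $D$ be the distance from $E$. For an interior point $x$, let $c\colon[0,\ell]\to X$ be a shortest unit speed geodesic from $E$ to $x$. Write a small vector $v\in T_xX$ as $v^\perp+\alpha c'(\ell)$, and let $v^\perp(r)$ be the parallel field along $c$ extending $v^\perp$. In the double of $X$, the curve
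$$r\mapsto\exp_{c(r)}\bigl(v^\perp(r)+(r/\ell)\alpha c'(r)\bigr)$$
runs from $E$ to $\exp_xv$, because $E$ is totally geodesic. Its length is a smooth function $\zeta$ of $\exp_xv$, with $\zeta\ge D$ and equality at $x$. The second variation formula gives
$$\Hess\zeta\,(v,v)=-\int_0^\ell\an{R(v^\perp(r),c')c',v^\perp(r)}\,dr .$$
So $c'(\ell)$ lies in the kernel of the Hessian, and the trace over any $k$-plane orthogonal to $c'(\ell)$ is negative. Therefore $\zeta$ is $(k{+}1)$-concave on a small closed ball $B_x$ about $x$, of radius $r_x$ say. For small $\epsilon>0$ the same is true of $\zeta_x=\zeta+\epsilon(\mathrm{dist}(x,\cdot)^2-r_x^2/2)$. We have $\zeta_x(x)<D(x)$, and $\zeta_x>D$ on $\del B_x$.

Let $\{t\le t_0\}$ lie in the given collar. There the function $t$ is $(k{+}1)$-concave for $t>0$. Cover $\{D\ge t_0\}$ by finitely many of the sets $\{\zeta_x<D\}$, using balls contained in $\{D>t_0/2\}$. Consider these functions $\zeta_x$ on their balls, together with $t$ on $\{t\le t_0\}$. On the frontier of its domain, each of them is strictly larger than one of the others. Their regularised minimum (see \cite[Chapter I, \S5.E]{De}), taken with a small parameter, is therefore a smooth function $w$ on $X$, and $w=t$ for $t\le t_0/2$. Its Hessian is a convex combination of the Hessians of these functions plus a negative semi-definite term, so $w$ is $(k{+}1)$-concave on the interior.
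\end{proof}

\begin{proposition}\label{prop:fill}
Let $(X,\omega)$ be as in Lemma \ref{lem:concave}, and let $V$ be obtained from $X\times[0,\pi]$ by collapsing $\{z\}\times[0,\pi]$ to a point for each $z\in E$. Then $V$ has a metric with $Ric_{k+1}>0$ whose boundary is totally geodesic and isometric to the double of $X$.
\end{proposition}

\begin{proof}
We use the metric $\omega+\rho^2d\vartheta^2$, $\vartheta\in[0,\pi]$. With the notation of the last proof, set $\rho=\kappa(1+\delta w)$ on $\{D\ge t_0/4\}$, where $\kappa,\delta>0$ are small. On $\{t\le t_0/4\}$ let $\rho(t)$ be a concave smoothing of $\min\{t,\kappa(1+\delta t)\}$ with $\rho'>0$. Since $\rho=t$ near $E$, letting $\vartheta$ run round the whole circle gives a smooth closed Riemannian manifold. The manifold $V$ is one half of it, and $\del V$ is the fixed set of the reflection $\vartheta\mapsto-\vartheta$. This proves the assertions about the boundary.

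Let $n$ be the unit vector in the $\vartheta$-direction. The curvature tensor is $(R_\omega\oplus0)+R'$, where $R'$ acts on $TX\wedge n$ as $-\rho^{-1}\Hess\rho$ and vanishes on $\Lambda^2TX$. For $t\le t_0/4$ the eigenvalues of $-\rho^{-1}\Hess\rho$ are $-\rho''/\rho\ge0$, occurring once, and $\rho'\tan(t)/\rho>0$, which tends to $1$ as $t\to0$. So \eqref{eq:product} gives $Ric_{k+1}>0$ there.

On $\{D\ge t_0/4\}$ we have $R'=\delta(1+\delta w)^{-1}R''$, where $R''$ is independent of $\delta$ and $\kappa$, and $\sigma_{k+1}(R'',n)>0$ by Lemma \ref{lem:concave}. By compactness there is an $\epsilon>0$ such that $\sigma_{k+1}(R'',u)>0$ whenever $|u_0|\le\epsilon$, and such vectors $u$ cause no problem. If $|u_0|\ge\epsilon$, then \eqref{eq:product} bounds $\sigma_{k+1}$ below by $c\epsilon^2-O(\delta)$, which is positive for small $\delta$.
\end{proof}

\section{Metrics on $\sharp^g\,S^s\times S^s$}\label{sec:metrics}

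\subsection{The Sha--Yang metric}

Following Sha and Yang \cite{SY}, we obtain $\sharp^g\,S^s\times S^s$ by surgery on $g+1$ fibres of $S^{s+1}\times S^{s-1}\to S^{s+1}$. For $n\in\{s-1,s\}$ consider the double warped product
\begin{equation}\label{eq:dwp}
dr^2+p^2(r)ds^2_n+q^2(r)ds^2_{s-1},
\end{equation}
and set
$$A=-\frac{p''}p,\quad B=-\frac{q''}q,\quad C=-\frac{p'q'}{pq},\quad P=\frac{1-p'^2}{p^2},\quad Q=\frac{1-q'^2}{q^2}.$$
Where a sphere collapses smoothly, these symbols denote the limiting values.

\begin{lemma}\label{lem:criterion}
The metric \eqref{eq:dwp} has $Ric_{n+2}>0$ provided
\begin{equation}\label{eq:star}
B\ge0,\qquad sA+2B>0,\qquad P+\min\{A,0\}>s|C|,\qquad Q>s|C| .
\end{equation}
\end{lemma}

\begin{proof}
We use the following algebraic result of Reiser and Wraith \cite[\S2]{RW1}. Suppose the tangent space is an orthogonal sum $U_1\oplus U_2\oplus U_3$, and the curvature operator acts on each $U_i\wedge U_m$ as a scalar $\lambda_{im}$. Then $Ric_k>0$ holds if $\sum_mn_m\lambda_{im}>0$ for each $i$ and all non-negative integers $n_m\le\dim U_m-\delta_{im}$ with sum $k$.

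Here the summands have dimensions $1$, $n$ and $s-1$, and $k=n+2$. The first sum is $n_2A+n_3B$ with $1\le n_2\le s$ and $n_3\ge2$. The second is $n_1A+n_2P+n_3C$ with $n_1\le1$, $n_2\ge1$ and $n_3\le s$. The third is $n_1B+n_2C+n_3Q$ with $n_2\le s$ and $n_3\ge1$. All three are positive by \eqref{eq:star}.
\end{proof}

We need one pair of functions which works for both values of $n$. The differential equations below are those of Reiser \cite{Re1}; see also \cite{RW1}.

\begin{lemma}\label{lem:model}
Let $\varrho\in(0,\pi/2)$. There are functions $p,q$ on an interval $[r_0,\varrho]$ satisfying \eqref{eq:star}, such that \eqref{eq:dwp} is a smooth metric on $S^n\times D^s$, and such that near $r=\varrho$ we have $p=\sin r$ and $q$ equal to a positive constant $\varepsilon$.
\end{lemma}

\begin{proof}
For $r\ge0$, $\kappa=1/(2s)$ and a small constant $\beta>0$, solve
$$q'=e^{-q^2/2},\quad q(0)=0,\qquad\qquad p''=\kappa q'^2p,\quad p(0)=\beta,\quad p'(0)=0 .$$
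Then $q$ is odd with $q'(0)=1$ and $p$ is even, so the metric is smooth at $r=0$. We have $B=q'^2$ and $A=-\kappa q'^2$, which gives the first two inequalities in \eqref{eq:star}.

The function $z=p'/p\ge0$ satisfies $z'+z^2=\kappa q'^2\le\kappa q'$, so $z\le\kappa q$. Since $(qq')'+(qq')^2=q'^2$, Riccati comparison also gives $z\le qq'$, and integrating this gives $p\le\beta/q'$. Thus $|C|\le\min\{\kappa q',q'^2\}$. Now
$$Q=q'\,\frac{2\sinh(q^2/2)}{q^2}\ge q'>s|C| .$$
As long as $p'\le\cos(\varrho/2)$ we also have $P\ge\beta^{-2}\sin^2(\varrho/2)\,q'^2$. For small $\beta$ this exceeds $(\kappa+s)q'^2\ge|A|+s|C|$.

We claim that $p'$ reaches the value $\cos(\varrho/2)$ at some $r_1$. Indeed $q\to\infty$, and $r=\int_0^qe^{x^2/2}dx\ge(e^{q^2/2}-1)/q$. As $p$ grows at least linearly in $r$, the derivative $dp'/dq=\kappa q'p$ is at least a positive multiple of $1/q$ for large $q$. Hence $p'\to\infty$.

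The inequalities \eqref{eq:star} are scale-invariant, so we may rescale the metric and translate $r$ so that $r_1=\varrho/2$ and $p(r_1)=\sin r_1$. Replace $p$ by $\sin r$ for $r\ge r_1$. This is a $C^1$-join at which $A$ jumps upwards, so \eqref{eq:star} persists slightly beyond $r_1$. It also survives a $C^1$-small smoothing of the join in which $p''$ stays approximately between its one-sided values. Just beyond this, replace $q'$ by $\chi q'$, where $\chi$ decreases from $1$ to $0$ over a very short interval. This keeps $B\ge0$, does not decrease $Q$, and increases $|C|$ by at most an arbitrarily small amount. From then on $q$ is constant, $A=P=1$ and $B=C=0$.
\end{proof}

Let $Y$ be a set of $g+1$ labelled points in the unit sphere $S^{s+1}$, and let $\varrho$ be so small that the closed balls $D_y$ of radius $\varrho$ about the points $y\in Y$ are disjoint. Let $S_Y$ be the closure of the complement of these balls, and put
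$$N=\del(S_Y\times D^s)=(S_Y\times S^{s-1})\cup\bigsqcup_{y\in Y}(\del D_y\times D^s)\ \cong\ \sharp^g\,S^s\times S^s .$$
Give the first piece the metric $ds^2_{s+1}+\varepsilon^2ds^2_{s-1}$, and the other pieces the metric of Lemma \ref{lem:model} with $n=s$. Call the result $\omega_Y$. Near every point it is a double warped product satisfying \eqref{eq:star}, so $\omega_Y\in\Met_{s+2}(N)$.

Let $a_y\in H_s(N)$ be the class of $\del D_y\times\{0\}$, so that $\sum_ya_y=0$. An arc in $S_Y$ from $\del D_{y'}$ to $\del D_y$ determines a sphere $\del(\text{arc}\times D^s)\subset N$, whose class we write as $b_y-b_{y'}$. These two types of class span complementary Lagrangians $\mathcal A$ and $\mathcal B$, and with suitable orientations
$$a_x\cdot(b_y-b_{y'})=\delta_{xy}-\delta_{xy'} .$$

Call a great hypersphere $S\subset S^{s+1}$ {\it adapted} if each ball $D_y$ is either centred on $S$ or disjoint from it. Such an $S$ determines a separating hypersurface $E\subset N$. This is totally geodesic, being locally the fixed set of a reflection. Its induced metric $\gamma$ is given locally by \eqref{eq:dwp} with $n=s-1$ and the same functions, so $\gamma\in\Met_{s+1}(E)$.

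Two cases are of special interest, and in both $E$ is diffeomorphic to $S^{s-1}\times S^s$.
\begin{enumerate}
\item[(I)] $S\cap Y$ is empty. Then $\gamma$ is a product of round metrics.
\item[(II)] $S\cap Y$ consists of two antipodal points $y,y'$. Then $\gamma$ is globally of the form \eqref{eq:dwp} on an interval $[0,\ell]$, with $p$ and $q$ symmetric under $r\mapsto\ell-r$, and $q$ vanishing at both ends. We combine $r$ and the collapsing sphere into the factor $S^s$ by $(r,\xi)\mapsto(\cos(\pi r/\ell),\sin(\pi r/\ell)\xi)$. This factor represents $\pm(b_y-b_{y'})$.
\end{enumerate}
Let $\iota=\mathrm{diag}(-1,-1,1,\dots,1)\in SO(s{+}1)$. In case (II) it reverses the interval and reflects the collapsing sphere, so it is an isometry of $\gamma$.

\begin{lemma}\label{lem:loop}
In case (I) or (II), let $\phi_\tau(v,x)=(v,\theta_\tau(v)x)$, where $\theta_\tau\colon S^{s-1}\to SO(s{+}1)$ is a smooth path of maps with $\theta_0\equiv I$, and with $\theta_1\equiv I$ or $\theta_1\equiv\iota$. Then the loop $\phi_\tau^*\gamma$ is null-homotopic in $\Met_{s+1}(E)$.
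\end{lemma}

\begin{proof}
In case (II) we first deform $\gamma$ to a product of round metrics, keeping \eqref{eq:star} and the symmetry of $p$ and $q$. Put $q_*=(\ell/\pi)\sin(\pi r/\ell)$. There are four steps.

First move $q$ a short way along the line segment towards $q_*$. The strict inequalities persist, and now $B>0$ on all of $[0,\ell]$. Secondly, scale $p$ down to $\epsilon p$. This increases $P$ and changes none of the other terms. Thirdly, pass through the functions $\epsilon p^\nu$ as $\nu$ goes from $1$ to $0$. This replaces $C$ by $\nu C$, and $A$ by $\nu A+\nu(1-\nu)(p'/p)^2\ge\nu A$. We have $s\nu A+2B>0$ because $B>0$, and the third inequality holds throughout if $\epsilon$ was chosen small enough. Now $A=C=0$, and fourthly we move $q$ linearly all the way to $q_*$. Strict concavity keeps $B$ and $Q$ positive.

All the metrics on this path are $\iota$-invariant, so pulling them back by $\phi_\tau$ gives a free homotopy of loops. We may therefore assume in both cases that $\gamma$ is a product of round metrics. All such products lie in $\Met_{s+1}(E)$ (see the Appendix), so we may even assume that $\gamma=ds^2_{s-1}+\rho^2ds^2_s$ with $\rho$ as small as we please.

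Then $\phi_\tau^*\gamma$ is the submersion metric with base $ds^2_{s-1}$, totally geodesic fibres $\rho^2ds^2_s$ and connection form $\theta_\tau^{-1}d\theta_\tau$. Multiplying these connection forms by $\nu\in[0,1]$ contracts the loop. For this compact family of connections, we show in the Appendix that a unit vector $u$ with horizontal and vertical parts $u_H$ and $u_V$ satisfies
\begin{equation}\label{eq:bundle}
\sigma_{s+1}(R,u)\ \ge\ |u_H|^2+\rho^{-2}|u_V|^2-C_0|u_V|-C_0\rho
\end{equation}
for a constant $C_0$ independent of $\rho\le1$. This is positive for small $\rho$.
\end{proof}

\subsection{Diffeomorphisms preserving the isotopy class}

Let $\mathcal G$ be the group of orientation preserving diffeomorphisms $\psi$ of $N$ for which $\psi^*\omega_Y$ is isotopic to $\omega_Y$ in $\Met_{s+2}(N)$. Assume from now on that $g\ge3$.

We will need to move the points of $Y$. Consider the following configurations.
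\begin{itemize}
\item For each label $x$, one in which $x$ is the north pole and all other points lie in the open southern hemisphere.
\item For each triple of distinct labels $x,y,y'$, one in which $x$ is the north pole, $y$ and $y'$ are antipodal points of the equator, and all other points lie in the open southern hemisphere.
\end{itemize}
Join our given configuration to each of these finitely many configurations by a smooth path. Then choose $\varrho$ so small that the balls stay disjoint along the paths, and the equator is adapted at their ends. Each path extends to an isotopy of $S^{s+1}$ which is isometric near every ball. The metric of Lemma \ref{lem:model} is rotationally symmetric, so this isotopy identifies the corresponding manifolds $N$ in a way which preserves the isotopy class of the metric. The identifications also preserve the labelled homology classes, and extend over $S_Y\times D^s$. We may therefore construct elements of $\mathcal G$ in any of these configurations.

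\begin{proposition}\label{prop:goodtwists}
Each of the classes $a_x$ and $b_y-b_{y'}$ is represented by a tube all of whose twists lie in $\mathcal G$.
\end{proposition}

\begin{proof}
Use the hypersurface $E=S^{s-1}\times S^s$ over the equator. This is of type (I) in the first kind of configuration and of type (II) in the second, and its factor $S^s$, suitably oriented, represents the class in question. A collar of $E$ has the form $[0,1]\times S^{s-1}\times S^s$, and a disc $D^s$ in the interior of $[0,1]\times S^{s-1}$ determines a tube. Every twist along this tube has the form $\Psi(\mathrm{id},\phi)$ with $\phi$ as in Lemma \ref{lem:loop}. Now apply Proposition \ref{prop:twist} with $k=s+1$.
\end{proof}

\begin{proposition}\label{prop:flip}
For distinct labels $x,y,y'$ there is an element $\Psi_{x;y,y'}\in\mathcal G$ which extends over $S_Y\times D^s$, preserves $\mathcal B$, and acts on $\mathcal A$ by
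$$a_x\mapsto-a_x,\qquad a_y\mapsto a_y+a_x,\qquad a_{y'}\mapsto a_{y'}+a_x,\qquad a_z\mapsto a_z\ \text{ otherwise}.$$
\end{proposition}

\begin{proof}
Use the configuration associated to $x,y,y'$, and let $N_+$ be the part of $N$ over the northern hemisphere. Let $F$ be the product of the reflection of $S^{s+1}$ exchanging $y$ and $y'$ with the reflection of $D^s$ in its first coordinate. The first reflection fixes $x$, which is the only point of $Y$ in the open northern hemisphere. So $F$ is an isometry of $N_+$, although in general it does not extend to an isometry of $N$. On $E$ it restricts to $\mathrm{id}\times\iota$. Choose a path from $I$ to $\iota$ in $SO(s{+}1)$, let $\phi_\tau$ be the corresponding rotations of the factor $S^s$, and put $\Psi=\Psi(F,\phi)$. By Lemma \ref{lem:loop} and Proposition \ref{prop:twist} we have $\Psi\in\mathcal G$.

The part of $S_Y\times D^s$ over the equator is $S^{s-1}\times D^{s+1}$, once corners are rounded symmetrically. The rotations extend over this, and $F$ is defined on the whole northern part of $S_Y\times D^s$. Hence $\Psi$ extends as claimed.

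Let $z$ denote a label other than $x,y,y'$. The classes $a_z$, $b_z-b_y$ and $b_y-b_{y'}$ are represented in $N_-$, and so are fixed. The classes $a_x$ and $b_x-b_y$ are represented in $N_+$, and $F$ sends them to $-a_x$ and $-(b_x-b_{y'})$ respectively. Thus $\Psi_*\mathcal B=\mathcal B$.

From these formulas we see that $(a_y+a_x)\cdot\Psi_*b=a_y\cdot b$ for all $b\in\mathcal B$. So the class $\Psi_*a_y-a_y-a_x$ is orthogonal to $\mathcal B$, and therefore lies in $\mathcal B$. It is also orthogonal to $a_x$ and to every $a_z$, so it equals $m(b_y-b_{y'})$ for some integer $m$. Since $s$ is even, $0=\Psi_*a_y\cdot\Psi_*a_y=2m$. The same argument applies to $a_{y'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mcg}]
Fix a label $z_0$, so that the $a_y$ with $y\ne z_0$ form a basis of $\mathcal A$. Let $x,y$ be distinct labels other than $z_0$. As $g\ge3$, there is a fourth label $z$. The composition $\Psi_{x;y,z}\circ\Psi_{x;z_0,z}$ acts by
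$$a_y\mapsto a_y+a_x,\qquad a_{z_0}\mapsto a_{z_0}-a_x,$$
and fixes the other generators of $\mathcal A$. In our basis this is an elementary matrix, and such matrices generate $SL_g(\Z)$. The diffeomorphisms preserve $\mathcal B$ and the intersection form, so they act dually on $\mathcal B$.
\end{proof}

Note that the diffeomorphisms produced in this proof all extend over $S_Y\times D^s$.

\section{Gluing handlebodies}\label{sec:gluing}

Let $W$ be a handlebody, with intersection form written as in \eqref{eq:normal}, and put $g=2d+l$. Taking the connected sum of $W$ with copies of $S^{s+1}\times S^{s+1}$ does not change its boundary, so we assume $g\ge3$.

Let $Y$ consist of points $z_0,\dots,z_l$ on the equator of $S^{s+1}$, points $x_1,\dots,x_d$ in the open northern hemisphere, and their mirror images $x_1',\dots,x_d'$. Choose $\varrho$ as in \S\ref{sec:metrics}, and small enough for the equator to be adapted to $Y$. Then $N$ is the double of its northern half $X$.

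Apply Lemma \ref{lem:collar} to $\del X\subset N$. We obtain a metric $\omega$, isotopic to $\omega_Y$ in $\Met_{s+2}(N)$, which is still a double. Proposition \ref{prop:fill} now provides a manifold $V$ with $Ric_{s+3}>0$ and totally geodesic boundary $(N,\omega)$. By Corollary \ref{cor:glue},
\begin{equation}\label{eq:key}
M_\psi=V\cup_\psi V\ \text{ admits }Ric_{s+3}>0\text{ for every }\psi\in\mathcal G .
\end{equation}
It remains to identify enough of these manifolds.

\begin{lemma}\label{lem:basis}
The manifold $V$ is a Heegaard body of genus $g$, and the following classes form a standard basis, where $1\le i\le d$ and $1\le k\le l$:
\begin{align*}
e_{2i-1}&=b_{x_i'}-b_{z_0}, & e_{2i}&=a_{x_i}, & e_{2d+k}&=b_{z_k}-b_{z_0},\\
f_{2i-1}&=a_{x_i}+a_{x_i'}, & f_{2i}&=b_{x_i}-b_{x_i'}, & f_{2d+k}&=a_{z_k}.
\end{align*}
\end{lemma}

\begin{proof}
The manifold $V$ deformation retracts onto $X$, and the inclusion of $N$ corresponds to the folding map $N\to X$. Since $X$ is a retract of $N$, it follows that $V$ is simply-connected and stably parallelisable, and that its reduced homology is free and concentrated in degree $s$. By Poincar\'e duality this homology has rank $g$. By Smale \cite{Sm}, $V$ is a disc with $g$ handles of index $s$ attached. It is therefore a boundary connected sum of $D^{s+1}$-bundles over $S^s$. These bundles are stably trivial, hence trivial.

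The intersection numbers of the listed classes follow directly from the formulas in \S\ref{sec:metrics}. The reflection of $N$ sends $a_{x_i}$ to $-a_{x_i'}$, $a_{z_k}$ to $-a_{z_k}$, and $b_{x_i}-b_{z_0}$ to $b_{x_i'}-b_{z_0}$. The folding map is invariant under this reflection and $H_s(X)$ is torsion-free, so all the classes $f_i$ vanish in $V$. They span a summand of rank $g$, which must be the whole kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:bounds} we may assume that $M=\del W$, with $W$ as above. The proof of Theorem \ref{thm:mcg} gives $\psi_0\in\mathcal G$ which sends $a_{x_i'}$ to $a_{x_i'}+m_ia_{x_i}$ for each $i$, and fixes the other elements of the basis $\{a_y\}_{y\ne z_0}$. Dually, it sends $b_{x_i}-b_{z_0}$ to $(b_{x_i}-b_{z_0})-m_i(b_{x_i'}-b_{z_0})$, and fixes the other classes $b_y-b_{z_0}$. Hence
$$\psi_{0*}f_{2i-1}=f_{2i-1}+m_ie_{2i},\qquad\psi_{0*}f_{2i}=f_{2i}-m_ie_{2i-1},\qquad\psi_{0*}f_{2d+k}=f_{2d+k} .$$
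By Proposition \ref{prop:goodtwists}, each $e_i$ is represented by a tube whose twists lie in $\mathcal G$. Proposition \ref{prop:heegaard} therefore gives $\psi=T_1\cdots T_g\psi_0\in\mathcal G$ and a homotopy sphere $\Sigma$ with $M_\psi\cong M\sharp\Sigma$. The theorem follows from \eqref{eq:key}, since $s+3=2j+3$.
\end{proof}

To remove $\Sigma$ we use Milnor's plumbing pairing \cite{Mi1}, in the following form (see \cite{La}). Let $\theta,\theta'\colon\R^s\to SO(s)$ be compactly supported. The commutator of the maps $(x,y)\mapsto(\theta(y)x,y)$ and $(x,y)\mapsto(x,\theta'(x)y)$ is a compactly supported diffeomorphism of $\R^{2s}$. Up to orientation, the homotopy sphere it defines is the boundary of the plumbing of the two $D^{s+1}$-bundles over $S^{s+1}$ classified by the images of $\theta$ and $\theta'$ in $\pi_s(SO(s{+}1))$.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Theorem \ref{thm:bounds} we have $M=\del W$, and we take $\psi=T_1\cdots T_g\psi_0$ and $\Sigma$ as in the last proof. We first show that $[\Sigma]=0$, or equivalently that $[M_\psi]=0$.

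Let $V_1,V_2,V_3$ be Heegaard bodies whose boundaries are identified with $N$. Attaching the manifolds $V_i\times[0,1]$ to $N\times D^2$ over three disjoint arcs in $\del D^2$ gives an $(s{-}1)$-connected bordism. It is $s$-parallelisable, since its $s^{th}$ homotopy group is generated by spheres in $N$. Thus
$$[V_1\cup V_3]=[V_1\cup V_2]+[V_2\cup V_3],$$
where each union is oriented by its first term. Now $\psi_0$ extends over the Heegaard body $H=S_Y\times D^s$, so
$$[M_{\psi_0}]=[V\cup_{\psi_0}H]+[H\cup V]=[V\cup H]+[H\cup V]=0 .$$
Composing a gluing map with a twist amounts to cutting out a copy of $S^s\times D^{s+1}$ and gluing it back by a family of rotations of the first factor. These rotations extend over the disc bounding that factor, so surgery on the core sphere gives the same manifold before and after the change. The traces of these surgeries are $(s{-}1)$-connected and $s$-parallelisable. Hence $[M_\psi]=[M_{\psi_0}]=0$.

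By Theorem \ref{thm:bounds}, $\Sigma$ bounds a handlebody. Its intersection form is unimodular, so by Wall's classification this handlebody is a boundary connected sum of plumbings of pairs of $D^{s+1}$-bundles over $S^{s+1}$. As observed in \S\ref{sec:top}, all such bundles come from $\pi_s(SO(s))$.

Since $a_y\cdot(b_y-b_{y'})=1$, the tubes which Proposition \ref{prop:goodtwists} provides for these two classes can be isotoped so that they overlap in a single plumbing square $D^s\times D^s$. Take twists along them by rotations which fix the centre of this square. The commutator of two such twists lies in $\mathcal G$, is supported in the square, and is of the form described before the proof. Multiplying such commutators and their inverses, we obtain $\chi\in\mathcal G$ which is supported in a disc and satisfies $M_{\chi\psi}\cong M_\psi\sharp(-\Sigma)\cong M$. The theorem follows from \eqref{eq:key}.
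\end{proof}

\appendix

\section{Appendix}

Here we derive the two curvature estimates used above.

\bigskip
\centerline{\bf The estimate of Lemma \ref{lem:neck}.}
\bigskip

On the subinterval in question the metric is $dx^2+x\gamma_{\tau(x)}$, and $|x\tau'|+|x^2\tau''|=O(\delta)$. All implied constants depend only on $\beta$ and the compact family of paths, and all norms are taken in the neck metric. The shape operator of a cross-section is
$$S=\frac1{2x}I+\frac{\tau'}2\gamma_\tau^{-1}\del_\tau\gamma_\tau .$$
Write $R=R_0+R_1+R_2$, where $R_i$ consists of the components with exactly $i$ entries equal to $\del_x$.

By the Gauss equation, in orthonormal frames $R_0$ is the trivial extension of $x^{-1}(R_{\gamma_\tau}+O(1/x))$. So for large $x_0$, inequality \eqref{eq:product} gives $\sigma_{k+1}(R_0,u)\ge2c|u_0|^2/x$ for some $c>0$.

By the Codazzi equation, $R_1$ is formed from tangential derivatives of $S$. The first term of $S$ is parallel along the cross-sections, so $|R_1|=O(\delta x^{-3/2})$. Every term of $R_1(u,v,v,u)$ contains a factor $u_0$, so $\sigma_{k+1}(R_1,u)\ge-C\delta|u_0|x^{-3/2}$.

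By the Riccati equation, $R_2$ acts on $\del_x\wedge TE$ as $-S'-S^2=\frac1{4x^2}I+O(\delta x^{-2})$, which is at least $\frac1{8x^2}I$ for small $\delta$. The curvature tensor which is the identity on $\del_x\wedge TE$ and zero on $\Lambda^2TE$ has Jacobi eigenvalues $u_1^2$ and $1$ at $u$. Hence $\sigma_{k+1}(R_2,u)\ge u_1^2/(8x^2)$.

For large $x_0$ we have $c|u_0|^2/x+u_1^2/(8x^2)\ge1/(8x^2)$. Adding the three estimates gives \eqref{eq:neck}.

\bigskip
\centerline{\bf The estimate of Lemma \ref{lem:loop}.}
\bigskip

This is a special case of the canonical variation argument of Reiser and Wraith \cite{RW2}. We give it in order to make the uniformity in the connection explicit.

Let $R_\times$ be the curvature tensor of $ds^2_{s-1}+\rho^2ds^2_s$. Its Jacobi eigenvalues at $u$ are $|u_H|^2$ with multiplicity $s-2$, $\rho^{-2}|u_V|^2$ with multiplicity $s-1$, and a single zero. Any $s+1$ of these include at least one of each of the first two kinds, so
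$$\sigma_{s+1}(R_\times,u)\ge|u_H|^2+\rho^{-2}|u_V|^2 .$$
In particular every product of round metrics on $S^{s-1}\times S^s$ has $Ric_{s+1}>0$.

Now let $R$ be the curvature tensor of the submersion metric with the same base and fibres, for a connection in a given compact family. We compare $R$ with $R_\times$ in orthonormal frames, using the O'Neill formulas \cite[9.28 and 9.69]{Be}. The components of $R-R_\times$ with three or four vertical entries vanish, because the fibres are totally geodesic. Those with at most one vertical entry are $O(\rho)$, and those with two vertical entries are bounded.

Let $v$ be a unit vector, and expand $(R-R_\times)(u,v,v,u)$ into horizontal and vertical parts. Every term with two vertical entries contains a factor $u_V$, except for
$$R(u_H,v_V,v_V,u_H)=|A_{u_H}v_V|^2=O(\rho^2),$$
where $A$ is now the O'Neill tensor. So $|(R-R_\times)(u,v,v,u)|=O(|u_V|+\rho)$, uniformly over the family, and \eqref{eq:bundle} follows.

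\end{document}
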